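# The crossing number of a homogeneous link

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a reduced homogeneous diagram of a nontrivial non-split link $L$ has at most $2c(L)-2$ crossings. The bound is attained by the $(2,n)$ torus links and by no other links.

## 1. Introduction

Tait's first conjecture, proved by Kauffman [Kau87], Murasugi [Mur87], and Thistlethwaite [Thi87], says that a reduced alternating diagram of a link $L$ realizes the crossing number $c(L)$. Alternating diagrams have two standard generalizations, and it is natural to ask how much of this theorem survives in each.

The first is adequacy. Adequate diagrams are minimal [Thi88], and Qazaqzeh, Chbili, and Lowrance [QCL25] showed that the non-split links with $\operatorname{span}V_L(t)=c(L)-1$ are the adequate links of Turaev genus one. A semi-adequate diagram need not be minimal, but Stoimenow [Sto14] bounded its number of crossings using the Kauffman polynomial. His estimate covers all positive diagrams and is the closest earlier result to ours.

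The second generalization is due to Cromwell [Cro89]. The *Seifert graph* of an oriented diagram $D$ has a vertex for each Seifert circle and an edge for each crossing. The diagram is *homogeneous* if in each block of this graph all crossings have the same sign. A link is homogeneous if it has such a diagram. Alternating diagrams, positive diagrams, and closures of homogeneous braids are examples. A homogeneous diagram can fail to be either $A$-adequate or $B$-adequate, as the closure of $(\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1})^2$ does. The results above then do not apply.

Our main theorem gives the best possible bound on the size of a homogeneous diagram in terms of $c(L)$. All links are oriented, and a diagram is *reduced* if it has no nugatory crossings.

**Theorem 1.1.** *Let $D$ be a reduced homogeneous diagram of a nontrivial non-split link $L$. Then*
$$c(D)\le 2c(L)-2.$$
*If $D$ has crossings of both signs, then $c(D)\le 2c(L)-4$. The link $L$ has a reduced homogeneous diagram with exactly $2c(L)-2$ crossings if and only if it is the closure of the $2$-braid $\sigma_1^{\pm n}$ for some $n\ge2$.*

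Theorem 1.1 comes from an inequality that treats the two signs separately. Write $c_+(D)$ and $c_-(D)$ for the numbers of positive and negative crossings of $D$. The Seifert graph is bipartite, so we may direct all its edges from one vertex class to the other. For a block $G$, let $\nu(G)$ be the largest number of pairwise disjoint directed cuts of $G$. Let $\nu_+(D)$ and $\nu_-(D)$ be the sums of $\nu(G)$ over the positive blocks and the negative blocks.

**Theorem 1.2.** *Let $D$ be a reduced homogeneous diagram of a non-split link $L$, and let $D'$ be any diagram of $L$. If $c_+(D)>0$, then*
$$c_+(D')\ \ge\ c_+(D)-\nu_+(D)+1\ \ge\ \tfrac12c_+(D)+1.$$
*The same statement holds for negative crossings.*

The proof is short because most of the work is contained in known results. We combine the product formula of Murasugi and Przytycki [MP89] for the top coefficient of the HOMFLY polynomial with its description by Kálmán, Murakami, and Postnikov [KM17, KP17] and the degree formula of Kálmán and Tóthmérész [KT23]. The idea of adding Morton's two inequalities to estimate the crossing number appears in Gruber [Gru03]. Stoimenow [Sto01] had shown that only finitely many homogeneous knots share an Alexander polynomial. Corollary 5.3 gives a sharp bound of this kind.

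These results do not determine $c(L)$ exactly, and they do not address the conjectures in [QCL25]. They also fall short of the following statement, which would be the full analogue of Stoimenow's estimate.

**Conjecture 1.3.** *If the Seifert graph of a reduced homogeneous diagram $D$ of a nontrivial non-split link $L$ has $m$ blocks, then $c(L)\ge c(D)-m+1$.*

Section 2 collects what we need about the HOMFLY polynomial, homogeneous diagrams, and the interior polynomial. Section 3 proves Theorem 1.2 and the inequalities in Theorem 1.1. Section 4 treats the case of equality, and Section 5 contains applications.

## 2. Background

In this section we fix conventions and state the results that the proofs use.

### 2.1. The HOMFLY polynomial

The HOMFLY polynomial $P_L(v,z)\in\mathbb Z[v^{\pm1},z^{\pm1}]$ takes the value $1$ on the unknot and satisfies
$$v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0}.$$
It is multiplicative under connected sum, and $P_L(1,z)$ is the Conway polynomial $\nabla_L(z)$. The mirror image of $L$ has polynomial $P_L(-v^{-1},z)$. All exponents of $v$ in $P_L$ have the same parity. Since the constant function $1$ satisfies the skein relation when $z=v^{-1}-v$, every link satisfies
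$$P_L(v,v^{-1}-v)=1. \tag{2.1}$$

Let $s(D)$ be the number of Seifert circles of a diagram $D$, let $w(D)=c_+(D)-c_-(D)$ be its writhe, and set
$$b(D)=c(D)-s(D)+1.$$
If $D$ is connected, then $b(D)$ is the first Betti number of its Seifert graph.

**Theorem 2.1** (Morton [Mor86]; see also Franks and Williams [FW87]). *Every diagram $D$ of a link $L$ satisfies $\max\deg_zP_L\le b(D)$ and*
$$w(D)-s(D)+1\le\min\deg_vP_L\le\max\deg_vP_L\le w(D)+s(D)-1.$$

Adding these inequalities eliminates $s(D)$ and gives
$$2c_+(D)\ge\max\deg_zP_L+\max\deg_vP_L,\qquad 2c_-(D)\ge\max\deg_zP_L-\min\deg_vP_L. \tag{2.2}$$
In particular $c(L)\ge\mu(L)$, where
$$\mu(L)=\max\deg_zP_L+\tfrac12\operatorname{span}_vP_L.$$

We write $T_D(v)$ for the coefficient of $z^{b(D)}$ in $P_L$.

### 2.2. Homogeneous diagrams

Let $D$ be a connected diagram on $S^2$. A Seifert circle is *separating* if there are Seifert circles on both of its sides, and $D$ is *special* if it has no separating circle. Given a separating circle, keep the circle together with the circles and crossings on one side of it. The two sides give diagrams $D_1$ and $D_2$, and $D$ is called their *star product* $D_1*D_2$. We have $b(D)=b(D_1)+b(D_2)$.

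**Theorem 2.2** (Murasugi, Przytycki [MP89]). *If $D=D_1*D_2$, then $T_D=T_{D_1}T_{D_2}$.*

Cutting along all separating circles decomposes $D$ into special diagrams. The Seifert graph of a special diagram is one of its checkerboard graphs. Each special diagram is therefore a connected sum of special diagrams, one for each block of its Seifert graph. Let $G_1,\dots,G_m$ be the blocks of the Seifert graph of $D$, and let $D_1,\dots,D_m$ be the corresponding special diagrams. Theorem 2.2 and multiplicativity under connected sum give
$$b(D)=\sum_{k=1}^m b(D_k),\qquad T_D=\prod_{k=1}^mT_{D_k}. \tag{2.3}$$
If $D$ is homogeneous, then each $D_k$ is a positive or a negative special alternating diagram [Cro89].

**Remark 2.3.** The Seifert graph of a reduced diagram has no bridge. Indeed, a bridge is also a bridge in the checkerboard graph of the special piece that contains it. Some simple closed curve then meets that piece only at the corresponding crossing and avoids its Seifert disks. The rest of $D$ is attached inside those disks, so the crossing is nugatory in $D$.

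### 2.3. The interior polynomial

Let $G$ be a connected bipartite graph with vertex classes $U$ and $W$. Multiple edges are allowed. The *root polytope* of $G$ is the convex hull in $\mathbb R^{U\cup W}$ of the vectors $e_w-e_u$, where $uw$ is an edge with $u\in U$ and $w\in W$. The *interior polynomial* $I_G(x)$ is the Ehrhart $h^*$-polynomial of this polytope. Its constant term is $1$.

**Theorem 2.4** (Kálmán, Murakami, Postnikov [KM17, KP17]). *If $D$ is a connected positive special alternating diagram with Seifert graph $G$, then*
$$T_D(v)=v^{b(D)}I_G(v^2).$$

Direct every edge of $G$ from $U$ to $W$. A *cut* is the set of edges joining a nonempty proper set of vertices to its complement. The cut is *directed* if all its edges point to the same side. By the theorem of Lucchesi and Younger [LY78], the largest number $\nu(G)$ of pairwise disjoint directed cuts equals the least size of a set of edges meeting every directed cut.

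**Theorem 2.5** (Kálmán, Tóthmérész [KT23, Theorem 1.1]). *If $G$ has $s$ vertices, then $\deg I_G=s-1-\nu(G)$.*

**Example 2.6.** Let $G$ be a cycle of length $2n$. Its edges split into the $n$ directed cuts around the vertices of $U$, so $\nu(G)=n$ and $\deg I_G=n-1$. The corresponding positive diagram bounds an annulus with $n$ full twists. The skein relation gives $T_D=v+v^3+\dots+v^{2n-1}$, in agreement with Theorems 2.4 and 2.5.

## 3. Proof of the inequalities

In this section, $D$ is a reduced homogeneous diagram of a non-split link $L$. In particular, $D$ is connected. Let $G_k$ and $D_k$ be as in Equation (2.3), and put
$$c_k=c(D_k),\qquad b_k=b(D_k),\qquad d_k=\deg I_{G_k}.$$
Let $b_\pm$ and $d_\pm$ be the sums of $b_k$ and $d_k$ over the blocks of sign $\pm$.

We first show that the top coefficient accounts for at least half of the crossings in each block.

**Lemma 3.1.** *For every $k$ we have $b_k+d_k=c_k-\nu(G_k)\ge\frac12c_k$.*

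*Proof.* Suppose $G_k$ has $s_k$ vertices. Then $b_k=c_k-s_k+1$, and $d_k=s_k-1-\nu(G_k)$ by Theorem 2.5. Adding gives the equality. By Remark 2.3, every cut of $G_k$ has at least two edges. Hence $G_k$ has at most $c_k/2$ pairwise disjoint cuts. ∎

**Lemma 3.2.** *We have $\max\deg_zP_L=b_++b_-$ and*
$$\max\deg_vT_D=b_+-b_-+2d_+.$$

*Proof.* A positive block has $T_{D_k}=v^{b_k}I_{G_k}(v^2)$ by Theorem 2.4. Taking mirror images, a negative block has $T_{D_k}=(-v)^{-b_k}I_{G_k}(v^{-2})$. Since $I_{G_k}(0)=1$, these polynomials are nonzero. Their maximal degrees are $b_k+2d_k$ and $-b_k$ respectively. Equation (2.3) now gives the degree of $T_D$. It also shows that $T_D\ne0$, so $\max\deg_zP_L=b(D)$ by Theorem 2.1. ∎

The next lemma holds for all links and supplies the additive constant.

**Lemma 3.3.** *Let $b=\max\deg_zP_L$, and let $M$ be the largest exponent of $v$ in the coefficient of $z^b$. If $M+b\ne0$, then $\max\deg_vP_L\ge M+2$.*

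*Proof.* Suppose that every monomial $v^iz^j$ of $P_L$ has $i\le M$. Then $i+j<M+b$ for all monomials other than $v^Mz^b$. The rational function $v^i(v^{-1}-v)^j$ has degree $i+j$ at $v=\infty$. Hence $P_L(v,v^{-1}-v)$ has degree $M+b\ne0$, which contradicts Equation (2.1). So some monomial has $i>M$, and $i\ge M+2$ by parity. ∎

**Proposition 3.4.** *If $c_+(D)>0$, then*
$$\tfrac12\left(\max\deg_zP_L+\max\deg_vP_L\right)\ \ge\ c_+(D)-\nu_+(D)+1\ \ge\ \tfrac12c_+(D)+1.$$
*If $c_+(D)=0$, then the left side is at least $0$. The same statements hold with $c_-$, $\nu_-$, and $-\min\deg_vP_L$ in place of $c_+$, $\nu_+$, and $\max\deg_vP_L$.*

*Proof.* Let $b$ and $M$ be as in Lemma 3.3. By Lemmas 3.2 and 3.1,
$$\tfrac12(M+b)=b_++d_+=c_+(D)-\nu_+(D)\ge\tfrac12c_+(D).$$
If $c_+(D)=0$, the claim follows from $\max\deg_vP_L\ge M$. If $c_+(D)>0$, then $M+b>0$, and Lemma 3.3 gives $\max\deg_vP_L\ge M+2$. For negative crossings, apply the same argument to the mirror image of $D$. ∎

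*Proof of Theorem 1.2.* Apply Inequality (2.2) to the diagram $D'$ and combine it with Proposition 3.4. ∎

*Proof of the inequalities in Theorem 1.1.* Since $L$ is nontrivial, $D$ has a crossing. Let $\varepsilon\in\{1,2\}$ be the number of signs that occur among the crossings of $D$. Adding the positive and negative cases of Proposition 3.4 gives
$$c(L)\ \ge\ \mu(L)\ \ge\ c(D)-\nu_+(D)-\nu_-(D)+\varepsilon\ \ge\ \tfrac12c(D)+\varepsilon. \tag{3.1}$$
Therefore $c(D)\le2c(L)-2\varepsilon$. ∎

## 4. The case of equality

To finish the proof of Theorem 1.1 we use Stoimenow's estimate. We state it only for positive diagrams, whose all-$A$ state is the Seifert state.

**Theorem 4.1** (Stoimenow [Sto14]). *Let $D$ be a connected reduced positive diagram of a nontrivial link $L$. If the Seifert graph of $D$ has $m$ blocks, then $c(L)\ge c(D)-m+1$.*

*Proof of the last statement of Theorem 1.1.* Suppose $c(D)=2c(L)-2$. By Inequality (3.1), all crossings of $D$ have the same sign. After taking the mirror image if necessary, we may assume that $D$ is positive. Theorem 4.1 gives
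$$\tfrac12c(D)+1=c(L)\ge c(D)-m+1,$$
so $m\ge\frac12c(D)$. Every block has at least two edges, so every block consists of exactly two parallel edges. Hence $b(D)=m=c(L)-1$.

Let $D'$ be a minimal diagram of $L$. By Lemma 3.2 and Theorem 2.1,
$$c(L)-1=\max\deg_zP_L\le c(L)-s(D')+1.$$
Thus $s(D')\le2$. A connected diagram with at least one crossing and at most two Seifert circles is a closed $2$-braid on $S^2$. Since $L$ is nontrivial and non-split, it is the closure of $\sigma_1^{\pm n}$ for some $n\ge2$.

Conversely, let $L$ be the closure of $\sigma_1^n$ with $n\ge2$. This diagram is reduced and alternating, so $c(L)=n$. The torus links $T(2,n)$ and $T(n,2)$ are equal, so $L$ is also the closure of $(\sigma_1\sigma_2\cdots\sigma_{n-1})^2$. That diagram is reduced and positive, and it has $2n-2$ crossings. The closure of $\sigma_1^{-n}$ is handled by taking mirror images. ∎

**Example 4.2.** The bound for diagrams with both signs is also sharp. For $m,n\ge2$, take the connected sum of the diagrams just described for $T(2,m)$ and $T(2,-n)$. It is reduced and homogeneous, and it has $2(m+n)-4$ crossings. The link has a diagram with $m+n$ crossings, so its crossing number is $m+n$ by Theorem 1.1. In this example both inequalities of Theorem 1.2 are equalities for both signs.

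## 5. Consequences and applications

The span of the Jones polynomial determines the crossing number of an alternating link. For a homogeneous link, the HOMFLY polynomial determines it up to a factor of two.

**Corollary 5.1.** *If $L$ is a nontrivial non-split homogeneous link, then*
$$\mu(L)\le c(L)\le2\mu(L)-2.$$

*Proof.* Removing a nugatory crossing contracts a bridge of the Seifert graph and leaves the other blocks and their signs unchanged. So $L$ has a reduced homogeneous diagram $D$. Now use $c(L)\le c(D)$ and Inequality (3.1). ∎

Lackenby [Lac09] proved that the crossing number of a connected sum of knots is at least $1/152$ of the sum of their crossing numbers. Homogeneous summands contribute much more than this, whatever the other summands are.

**Corollary 5.2.** *Let $L_1,\dots,L_n$ be nontrivial non-split homogeneous links, and let $K$ be any knot. Then*
$$c(K\#L_1\#\cdots\#L_n)\ \ge\ n+\tfrac12\sum_{i=1}^nc(L_i).$$

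*Proof.* The invariant $\mu$ is a lower bound for the crossing number, and it is additive because $P$ is multiplicative. The polynomial of a knot has no negative powers of $z$, so $\mu(K)\ge0$. Corollary 5.1 gives $\mu(L_i)\ge\frac12c(L_i)+1$. ∎

The Conway polynomial alone already bounds the size of a homogeneous diagram.

**Corollary 5.3.** *Let $D$ be a reduced homogeneous diagram of a non-split link $L$, and let $a$ be the absolute value of the leading coefficient of $\nabla_L$. Then*
$$c(D)\le2(\deg\nabla_L+a-1).$$

*Proof.* Equation (2.3) and Theorem 2.4 give $|T_D(1)|=\prod_kI_{G_k}(1)$. The polynomial $I_{G_k}$ counts the parking functions of the planar dual of $G_k$ by the sum of their values [KM17, KP17]. Lowering a positive value of a parking function gives another parking function. So the coefficients of $1,x,\dots,x^{d_k}$ in $I_{G_k}$ are all positive. It follows that $\deg\nabla_L=b(D)$ and
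$$a\ge\prod_k(d_k+1)\ge1+\sum_kd_k.$$
Lemma 3.1 gives $c(D)\le2\sum_k(b_k+d_k)$, and the claim follows. ∎

Equality holds in Corollary 5.3 for the diagrams of Example 2.6 and for the closures of $(\sigma_1\cdots\sigma_{n-1})^2$.

Finally, Theorem 1.1 turns the recognition of homogeneous links into a search through diagrams of linear size.

**Corollary 5.4.** *There is an algorithm that decides whether a non-split link is homogeneous. If a nontrivial non-split link is given by a diagram with $n$ crossings, then all its reduced homogeneous diagrams have at most $2n-2$ crossings.*

*Proof.* The second statement follows from Theorem 1.1. For the first, list the trivial diagram and the finitely many connected reduced homogeneous diagrams with at most $2n-2$ crossings. Compare each with the given diagram, which is possible because equivalence of oriented links is decidable [CL14]. ∎

## References

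[CL14] A. Coward and M. Lackenby, *An upper bound on Reidemeister moves*, Amer. J. Math. 136 (2014).

[Cro89] P. R. Cromwell, *Homogeneous links*, J. London Math. Soc. (2) 39 (1989).

[FW87] J. Franks and R. F. Williams, *Braids and the Jones polynomial*, Trans. Amer. Math. Soc. 303 (1987).

[Gru03] H. Gruber, *Estimates for the minimal crossing number*, arXiv:math/0303273.

[KM17] T. Kálmán and H. Murakami, *Root polytopes, parking functions, and the HOMFLY polynomial*, Quantum Topol. 8 (2017).

[KP17] T. Kálmán and A. Postnikov, *Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs*, Proc. London Math. Soc. 114 (2017).

[KT23] T. Kálmán and L. Tóthmérész, *Degrees of interior polynomials and parking function enumerators*, arXiv:2304.03221.

[Kau87] L. H. Kauffman, *State models and the Jones polynomial*, Topology 26 (1987).

[Lac09] M. Lackenby, *The crossing number of composite knots*, J. Topol. 2 (2009).

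[LY78] C. L. Lucchesi and D. H. Younger, *A minimax theorem for directed graphs*, J. London Math. Soc. (2) 17 (1978).

[Mor86] H. R. Morton, *Seifert circles and knot polynomials*, Math. Proc. Cambridge Philos. Soc. 99 (1986).

[Mur87] K. Murasugi, *Jones polynomials and classical conjectures in knot theory*, Topology 26 (1987).

[MP89] K. Murasugi and J. H. Przytycki, *The skein polynomial of a planar star product of two links*, Math. Proc. Cambridge Philos. Soc. 106 (1989).

[QCL25] K. Qazaqzeh, N. Chbili, and A. M. Lowrance, *A characterization of adequate Turaev genus one links*, arXiv preprint (2025).

[Sto01] A. Stoimenow, *Knots of genus one or on the number of alternating knots of given genus*, Proc. Amer. Math. Soc. 129 (2001).

[Sto14] A. Stoimenow, *On the crossing number of semiadequate links*, Forum Math. 26 (2014).

[Thi87] M. B. Thistlethwaite, *A spanning tree expansion of the Jones polynomial*, Topology 26 (1987).

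[Thi88] M. B. Thistlethwaite, *On the Kauffman polynomial of an adequate link*, Invent. Math. 93 (1988).
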